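\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\A{\mathcal A}
\newcommand\U{\mathcal U}
\newcommand\V{\mathcal V}
\newcommand\cL{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\cU{\check{\mathcal U}}
\newcommand\hU{\hat{\mathcal U}}
\newcommand\dU{\dot{\mathcal U}}
\newcommand\cV{\check{\mathcal V}}
\newcommand\hA{\hat{\mathcal A}}
\newcommand\dA{\dot{\mathcal A}}
\newcommand\tK{\tilde K}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\fj{\mathfrak j}
\newcommand\plim{\varprojlim}
\newcommand\hgt{\operatorname{ht}}
\newcommand\End{\operatorname{End}}
\newcommand\bb[2]{\genfrac[]{0pt}{}{#1}{#2}}

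\begin{document}

\title[Completions of Habiro's integral form]{The completions of Habiro's
integral form and their centers, for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro determined the centers of three completions of an integral form $\U$
of quantum $sl_2$. We extend his theorem to every simple Lie algebra, and we
prove in this generality his conjecture that the $e$-adic completion of $\U$
embeds in the cyclotomic one. We also determine the center of the completion
over every Noetherian base ring, including roots of unity and positive
characteristic, for a subalgebra which has the same center as $\U$ and equals
$\U$ for $sl_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the main theorem of Habiro \cite{H}, on the centers of
completed integral forms of quantum $sl_2$, to other Lie algebras and to other
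base rings.

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra, with
simple roots $\alpha_i$, root lattice $Q$, weight lattice $P$ and Weyl group
$W$. The symbols $Q_+$, $P_+$, $\rho$, $w_0$ and $\hgt$ (height) have their
usual meaning, and $(\alpha,\alpha)=2$ for short roots. Set
\[
 \A=\Z[v,v^{-1}],\quad q=v^2,\quad v_\alpha=v^{(\alpha,\alpha)/2},\quad
 \{n\}=v^n-v^{-n},\quad \{n\}!=\{1\}\cdots\{n\}.
\]
Let $U$ be the quantized enveloping algebra over $\Q(v)$, with generators
$E_i,F_i,K_\mu$ ($\mu\in Q$) and Lusztig's root vectors $E_\alpha,F_\alpha$.
The integral form $\U$ is the $\A$-subalgebra generated by the $K_\mu$, the
divided powers $F_\alpha^{(n)}$, and the
$e_\alpha=(v_\alpha-v_\alpha^{-1})E_\alpha$. It was introduced in \cite{H} for
$sl_2$ and in \cite{HL} in general.

Let $\U^e_n$ be the two-sided ideal generated by the products of the
$e_\alpha$ of total height at least $n$. The completions in question are
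\[
 \cU=\plim_n\U/\U^e_n,\quad
 \hU=\plim_n\U/(\U^e_n+\{n\}!\,\U),\quad
 \dU=\plim_n\U/(\U^e_n+\{1\}^n\U).
\]
They are algebras over $\A$, $\hA=\plim_n\A/(\{n\}!)$ and
$\dA=\plim_n\A/(\{1\}^n)$, respectively. For $sl_2$ they are the algebras of
\cite{H}, see Remark \ref{compare}. In that case Habiro determined the centers
of $\hU$, of $\dU$, and of the image of $\cU$ in $\hU$
\cite[Theorem 1.1]{H}. He conjectured that $\cU\to\hU$ is injective
\cite[Conjecture 7.2]{H}.

Write $Z=Z(\U)$, $\Lambda=Q\cap2P$ and $\Lambda_+=\Lambda\cap P_+$. Set
\[
 P_n=\{\lambda\in P_+\mid\hgt(\lambda-w_0\lambda)<n\}.
\]
Let $I_n\subset Z$ be the annihilator of the finite-dimensional simple
$U$-modules, of all sign types, with highest weight in $P_n$.

\begin{theorem}\label{main}
For every $\mathfrak g$, the natural maps $\cU\to\hU\to\dU$ are injective, and
\[
 Z(\cU)\simeq\plim_nZ/I_n,\quad
 Z(\hU)\simeq\plim_n\hA\otimes_\A Z/I_n,\quad
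 Z(\dU)\simeq\plim_n\dA\otimes_\A Z/I_n.
\]
There is an $\A$-basis $\{\sigma_\mu\}_{\mu\in\Lambda_+}$ of $Z$ such that
$Z(\cU)$ (resp.\ $Z(\hU)$, $Z(\dU)$) is the set of all series
$\sum_\mu a_\mu\sigma_\mu$ with $a_\mu$ in $\A$ (resp.\ $\hA$, $\dA$). The
coefficients $a_\mu$ are unique.
\end{theorem}

For $sl_2$ we have $Z=\A[C]$, where $C$ is the Casimir element, and $I_n$ is
generated by $\prod_{i=1}^n(C^2-(v^i+v^{-i})^2)$. Thus we recover Habiro's
description.

Behind Theorem \ref{main} is a description of the whole completion. Besides
its $Q$-grading by \emph{degree}, $\U$ has a $(Q/2Q)$-grading by
\emph{class}, in which $K_\mu,E_i,F_i$ have classes $\mu,0,\alpha_i$. Let
$\U_{\nu,c}$ be the part of degree $\nu$ and class $c$. Call a basis
$y_0,y_1,\dots$ of a filtered module \emph{adapted} if the spans of the tails
$\{y_j\}_{j\ge r}$ are cofinal with the filtration.

\begin{theorem}\label{structure}
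Each $\U_{\nu,c}$, filtered by the $\U^e_n$, has an adapted $\A$-basis. These
bases can be chosen so that their union contains a basis
$\{\sigma_\mu\}_{\mu\in\Lambda_+}$ of $Z$.
\end{theorem}

Next we vary the base ring. Let $\V\subset\U$ be the sum of the $\U_{\nu,c}$
with $c\in\Lambda/2Q$. This subalgebra has center $Z$, and $\V=\U$ for $sl_2$.
For a commutative $\A$-algebra $R$, set $\U_R=R\otimes_\A\U$ and
$\cU_R=\plim_nR\otimes_\A(\U/\U^e_n)$. Define $\V_R$ and $\cV_R$ in the same
way. Let $\varphi$ be the Harish-Chandra homomorphism, with values in the
group algebra $R[Q]$ spanned by the $K_\mu$. For $\lambda\in P$ let
$\gamma_\lambda$ be the automorphism $K_\mu\mapsto v^{(\lambda,\mu)}K_\mu$ of
$R[Q]$. For a positive root $\alpha$ and $n\in\Z$, set
\[
 \tK_\mu=\gamma_\rho(K_\mu),\qquad
 h_{\alpha,n}=v_\alpha^n\tK_\alpha-v_\alpha^{-n}\tK_{-\alpha}.
\]
The $h_{\alpha,n}$ are not zero divisors. So for $t\in R[Q]$ we can define
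fractions
\[
 \partial_{\alpha,0}t=t,\qquad
 \partial_{\alpha,n}t=h_{\alpha,n}^{-1}(\gamma_\alpha-1)\partial_{\alpha,n-1}t
 \quad(n\ge1).
\]
They are Askey--Wilson divided differences in the direction $\alpha$.

\begin{theorem}\label{rings}
Let $R$ be a commutative $\A$-algebra.
\begin{enumerate}
\item The series $\sum_\mu a_\mu\sigma_\mu$ with $a_\mu\in R$ are pairwise
distinct elements of $Z(\cV_R)$. They exhaust it if and only if no $\{n\}$,
$n\ge1$, is a zero divisor in $R$.
\item The map $\varphi$ identifies $Z(\V_R)$ with the ring of those
$t\in R[\Lambda]$ for which all the $\partial_{\alpha,n}t$ lie in $R[Q]$.
\item If $R$ is Noetherian, then $Z(\cV_R)$ is the closure of $Z(\V_R)$.
\end{enumerate}
\end{theorem}

In (1) and (3) no further class can be added to $\V$, see Remark \ref{sharp}.
We do not know whether (3) holds for all non-Noetherian $R$. Our basis
$\sigma_\mu$ is constructed recursively, and we have no closed formula for it
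in higher rank. Also, Habiro's equality $Z\cap\U^e_n=I_n$
\cite[Theorem 9.5]{H} is replaced here by the cofinality of the two
filtrations.

The closest earlier work in higher rank is that of Beliakova and Gorsky
\cite{BG}. For $gl_N$ they give an explicit interpolation basis of the even
part of the center and of its cyclotomic completion, and they expand knot
invariants in it. See \cite{FZ} for a further application. We are not aware of
an earlier proof of Habiro's conjecture, even for $sl_2$. Specializations of
forms like $\U$ are known as mixed or hybrid quantum groups. Situ \cite{S}
computed the center of their category $\mathcal O$ at suitable complex roots
of unity. For Harish-Chandra isomorphisms for De Concini--Kac forms, see
\cite{DK,DP,LTV}. Our proof of Theorem \ref{rings}(2) uses Kac's construction
of central elements from the Shapovalov determinant \cite{K}, and the extremal
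projector of Khoroshkin and Tolstoy \cite{KT}.

Section \ref{sec:U} collects facts about $\U$. Section \ref{sec:fil} gives a
criterion for the existence of an adapted basis. In Section \ref{sec:e} we
study the filtration $\{\U^e_n\}_n$, first with the $\{k\}$ inverted and then
modulo their products, and we prove the conjecture. Theorems \ref{main},
\ref{structure} and \ref{rings}(1) are proved in Section \ref{sec:Z}, except
for one proposition, which is proved in Section \ref{sec:key}. The last two
sections contain the proofs of parts (2) and (3) of Theorem \ref{rings}.

\section{The algebra $\U$ and its center}\label{sec:U}

\subsection{Notation}
We follow the conventions of \cite{J}. Unadorned tensor products are over
$\A$. We write $K_i=K_{\alpha_i}$, $v_i=v_{\alpha_i}$ and $q_i=v_i^2$. A
subscript $\alpha$ on a quantum number means that $v$ is replaced by
$v_\alpha$.

Let $\Sigma\subset\A$ be the multiplicative set generated by the $\{n\}$,
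$n\ge1$, and set $\A'=\Sigma^{-1}\A$. Every maximal ideal of $\A$ meets
$\Sigma$, since its residue field is finite.

Set $S=\A[Q]\subset\U$ and $S_R=R[Q]$, and let $S_c$ be the part of $S$ of
class $c$. For $\lambda\in P$, the evaluation $t\mapsto t(\lambda)$ is given
by $K_\mu\mapsto v^{(\lambda,\mu)}$. We have $tx=x\gamma_\nu(t)$ for $t\in S$
and $x$ of degree $\nu$. The dot actions
$w\cdot\lambda=w(\lambda+\rho)-\rho$ and $w\cdot\tK_\mu=\tK_{w\mu}$ satisfy
$(w\cdot t)(w\cdot\lambda)=t(\lambda)$. Note that $W$ fixes a class $c$ if and
only if $c\in\Lambda/2Q$.

\subsection{Bases and Shapovalov matrices}\label{pbw}
Let $B_\beta$ be the set of families $a=(a_\alpha)$ of nonnegative integers
with $\sum a_\alpha\alpha=\beta$. Set $F^{(a)}=\prod F_\alpha^{(a_\alpha)}$
and $e^a=\prod e_\alpha^{a_\alpha}$. Both products are taken in the convex
order attached to the reduced expression of $w_0$ that defines the root
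vectors.

The $F^{(a)}$ form a basis of Lusztig's $\A$-form $\U^-$ of $U^-$ \cite{Lu}.
Up to units of $\A$, the $e^a$ form the dual basis for the standard pairing of
$U^-$ and $U^+$ \cite[8.29]{J}. In particular their span $\U^+$ does not
depend on the reduced expression. The elements $F^{(a)}e^b$ form a basis of
$\U$ as a left $S$-module, see \cite[Section 8]{HL}. (By duality $S\U^+$ is a
Hopf $\A$-algebra, like $\U^-S$, and the commutation rule of the Drinfeld
double gives $\U^+\U^-\subset\U^-S\U^+$.) We also recall from \cite{DK,DP}
that $U^\pm$ have no zero divisors, even after field extension, and that the
ordered monomials in an initial or final segment of the roots span a
subalgebra.

Let $\cL_n$ be the $S$-span of the $F^{(a)}e^b$ with $e^b$ of height at least
$n$. It is a left ideal contained in $\U^e_n$. For $x$ of degree $0$, the
element $\varphi(x)\in S$ is the coefficient of $1$ in $x$.

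Set $G_\beta=(\varphi(e^aF^{(b)}))_{a,b\in B_\beta}$. Only the $K_\mu$ with
$-\beta\le\mu\le\beta$ occur in this matrix. The coefficient of $K_{-\beta}$
is the matrix of the pairing \cite[6.14--6.17]{J}, so it is invertible over
$\A$. This fixes the scalar in the determinant formula of De Concini and Kac
\cite[Proposition 1.9]{DK}:
\begin{equation}\label{det}
 \det G_\beta\in\A^\times\prod_{\alpha>0}\prod_{n\ge1}
 h_{\alpha,-n}^{|B_{\beta-n\alpha}|}.
\end{equation}
Hence the coefficient of $K_\beta$ in $G_\beta$ is invertible over $\A$ too.

\subsection{Formal sums}\label{formal}
Let $X$ be a commutative $S$-algebra to which the action $\gamma$ of $P$
extends, and in which no $h_{\alpha,n}$ is a zero divisor. A \emph{formal sum}
of degree $\nu$ over $X$ is a possibly infinite sum
$x=\sum t_{a,b}F^{(a)}e^b$ of terms of degree $\nu$, with $t_{a,b}\in X$.
Formal sums can be multiplied by the rules of $\U$. Those of degree $0$ form
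an $X$-algebra $E(X)$.

Let $\M=\U/\cL_1$ be the universal Verma module, with generator $u$. Formal
sums act on $X\otimes_S\M$. Define matrices $T_\beta(x)$ and $A_\beta(x)$,
indexed by $B_{\beta-\nu}\times B_\beta$, by
\[
 T_\beta(x)_{a,b}=t_{a,b},\qquad xF^{(b)}u=\sum_aA_\beta(x)_{a,b}F^{(a)}u.
\]
Both are $X$-linear in $x$. Let $x_{<\beta}$ be the sum of the terms of $x$ in
which $e^b$ has degree $<\beta$. Then
\begin{equation}\label{tri}
 A_\beta(x)=T_\beta(x)\,\gamma_{\beta-\nu}(G_\beta)+A_\beta(x_{<\beta}).
\end{equation}
By \eqref{det}, the $T_{\beta'}(x)$ with $\beta'\le\beta$ all vanish if and
only if the $A_{\beta'}(x)$ with $\beta'\le\beta$ do. So the action is
faithful. Since the $A_{\beta'}$ are algebra homomorphisms on $E(X)$, this
vanishing condition defines a two-sided ideal of $E(X)$.

For $x\in\U$, the value $A_\beta(x)(\lambda)$ is the matrix of $x$ from depth
$\beta$ to depth $\beta-\nu$ in the Verma module of highest weight
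$\lambda+\beta-\nu$. If $n=\langle\lambda+\rho,\alpha_i^\vee\rangle>0$, then
$F_i^{(n)}$ sends a highest weight vector of weight $\lambda$ to one of weight
$s_i\cdot\lambda$. Hence for $x$ of degree $0$
\begin{equation}\label{sing}
 A_{n\alpha_i}(x)(s_i\cdot\lambda)=\varphi(x)(s_i\cdot\lambda).
\end{equation}

\begin{lemma}\label{central}
For a nonzero formal sum $x$ of degree $\nu$ the following are equivalent:
$x$ commutes with $\V$; $x$ commutes with $\U$; $\nu=0$ and $A_\beta(x)$ is
the scalar $\gamma_\beta\varphi(x)$ for every $\beta\in Q_+$.
\end{lemma}

\begin{proof}
Suppose $x$ commutes with $\V$. Then $e^bxu=0$ for $b\ne0$. If $\nu\ne0$,
this gives $xu=0$ by \eqref{det}. So $xu=tu$, where $t=0$ if $\nu\ne0$ and
$t=\varphi(x)$ otherwise. Since $K_\beta F^{(b)}\in\V$ for $b\in B_\beta$, we
get $xF^{(b)}u=\gamma_\beta(t)F^{(b)}u$. By faithfulness the third condition
holds. Conversely, the operator which is $\gamma_\beta(t)$ in depth $\beta$
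commutes with $\U$, and faithfulness gives the second condition.
\end{proof}

\subsection{Center of $\U$}
The Harish-Chandra theorem \cite[6.25--6.26]{J} says that $\varphi$ maps
$Z(U)$ isomorphically onto the dot-invariants $\Q(v)[\Lambda]^W$.

\begin{lemma}\label{HC}
The map $\varphi$ restricts to an isomorphism $Z\simeq\A[\Lambda]^W$. For
$c\in\Lambda/2Q$, let $Z_c$ be the part of $Z$ of class $c$. On a finite
subset of $P_+$, every $\A'$-valued function has the form
$\lambda\mapsto\varphi(z)(\lambda)$ with $z\in\A'\otimes Z_c$.
\end{lemma}

\begin{proof}
Let $z\in Z(U)$ with $\varphi(z)\in S$, and assume inductively that
$z_{<\beta}\in\U$. By \eqref{tri} and Lemma \ref{central}, the matrix
$T_\beta(z)\gamma_\beta(\det G_\beta)$ has entries in $S$. The determinant has
a unit as a coefficient, so $T_\beta(z)$ has entries in $S$ by Gauss's lemma.

Two distinct weights give some $K_i^2$ values whose difference is a unit of
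$\A'$. So an element of $\A'\otimes S_c$ can take arbitrary values on a finite
subset of $P$. Choose one with the prescribed values on the given set, and
with value $0$ at the other points of the dot orbits of this set. These orbits
are free and disjoint, so the sum of its $W$-translates is as required.
\end{proof}

Thus $Z$ has a basis $\{z_\mu\}_{\mu\in\Lambda_+}$ with
$\varphi(z_\mu)=\sum_{\mu'\in W\mu}\tK_{\mu'}$.

\section{Filtered modules}\label{sec:fil}

Let $M$ be an $\A$-module with a decreasing filtration $\{M_n\}_n$. A
submodule is \emph{open} if it contains some $M_n$. A linear map from $M$ to
an unfiltered module $N$ is \emph{continuous} if its kernel is open. We call
it \emph{liftable} if it is a composite $M\to F\to N$, where $F$ is free of
finite rank and $M\to F$ is continuous. Sums of liftable maps are liftable.
The following criterion is in the spirit of Mackey's construction of dual
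bases for a pairing of vector spaces of countable dimension.

\begin{proposition}\label{criterion}
Suppose that $M$ has a basis $x_0,x_1,\dots$ and satisfies the following.
\begin{enumerate}
\item[(i)] Each $M/M_n$ is finitely generated, and $\A'\otimes(M/M_n)$ is
projective over $\A'$.
\item[(ii)] Every continuous map from $M$ to a finitely generated module
killed by an element of $\Sigma$ is liftable.
\item[(iii)] For every maximal ideal $\fm\subset\A$ and every $x\notin\fm M$,
there is a continuous $g\colon M\to\A$ with $g(x)\notin\fm$.
\end{enumerate}
Then $M$ has an adapted basis $y_j\in x_j+\sum_{k<j}\A x_k$.
\end{proposition}

\begin{proof}
We first show that the projection $p\colon M\to N=M/M_n$ is liftable. By (i)
there is $f\in\Sigma$ such that $f\cdot\mathrm{id}_N$ factors through a free
module of finite rank. Then $f$ kills the torsion of $N$, so $fN$ is
torsion-free and $f\colon fN\to f^2N$ is bijective. Apply (ii) to
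$M\to N/f^2N$, and lift the resulting map $F\to N/f^2N$ to $N$. This gives a
liftable $p_1\colon M\to N$ with $(p-p_1)(M)\subset f^2N$. Thus $p-p_1=fp_2$
for a continuous $p_2\colon M\to fN\subset N$. The map $fp_2$ is liftable by
the choice of $f$. Hence so is $p$.

Let $X_r$ be the span of $x_0,\dots,x_{r-1}$, with $r$ so large that
$p(X_r)=N$. Since $p$ is liftable, there is a continuous $g\colon M\to X_r$
with $pg=p$. Restriction from the continuous dual of $M$ to the dual of $X_r$
is surjective, because by (iii) it is so modulo every maximal ideal. Hence
there is a continuous projection $b\colon M\to X_r$. Now $\pi=b+g(1-b)$ is a
continuous projection onto $X_r$ with $p\pi=p$. So $X_r$ has an open
complement contained in $M_n$.

Repeating this with larger and larger $n$, we get integers $0=r_0<r_1<\cdots$
and open submodules $M=C_0\supset C_1\supset\cdots$, cofinal with the $M_n$,
such that $M=X_{r_s}\oplus C_s$. For $r_s\le j<r_{s+1}$, let $y_j$ be the
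component of $x_j$ in $C_s$. The $y_j$ have the stated triangular form, so
they are a basis. Those with $j<r_s$ span $X_{r_s}$. The others lie in $C_s$,
and therefore span it.
\end{proof}

If $\{y_j\}$ is adapted, then for every commutative $\A$-algebra $R$
\begin{equation}\label{prod}
 \plim_nR\otimes(M/M_n)=\prod_jRy_j,
\end{equation}
with the product of the discrete topologies.

\section{The filtration $\{\U^e_n\}_n$ and the completions}\label{sec:e}

In this section $M=\U_{\nu,c}$ and $M_n=M\cap\U^e_n$. The ideals $\U^e_n$ are
homogeneous for both gradings.

\subsection{Elements of $S$ in $\U^e_n$}

\begin{lemma}\label{poly}
For each $i$ and $n\ge1$, the ideal $\U^e_n$ contains a product of factors
$K_i^2-q_i^j$, $j\in\Z$. The ideal $\A'\otimes\U^e_n$ contains such a product
with distinct factors. In particular $M/M_n$ is finitely generated.
\end{lemma}

\begin{proof}
Put $e=e_{\alpha_i}$, $F=F_i$, $\{H+j\}=v_i^jK_i-v_i^{-j}K_i^{-1}$ and
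$\{H+j\}_p=\prod_{k=0}^{p-1}\{H+j-k\}$. By \cite[(3.1)]{H}, for $r\le n$ we
have, modulo $\U^e_n$,
\begin{equation}\label{eF}
 0\equiv e^nF^{(r)}=\sum_{p=0}^r\bb np_{\alpha_i}F^{(r-p)}e^{n-p}\{H+n-r\}_p.
\end{equation}
Take $r=n$ and multiply by $e^m$ on the right. We see that $\{H\}_ne^m$ is
congruent to an $S$-combination of the $F^{(k)}e^{m+k}$, $k\ge1$. By
descending induction on $m$, some product of factors $\{H+j\}$ multiplies
$e^m$ into $\U^e_n$. The case $m=0$ is the first assertion.

Over $\A'$ we claim that $e^{n-r}\{H+n-1\}_{2r-1}\equiv0$ for $1\le r\le n$.
Multiply \eqref{eF} by $\{H+n-1\}_{r-1}$ on the right. The $p$th term then
ends in $e^{n-p}\{H+n-1\}_{r-1+p}$. The terms with $p<r$ vanish by induction,
and the binomial coefficient in the last term is a unit. This proves the
claim, and $r=n$ gives the second assertion. The third follows from the first
and $\cL_n\subset\U^e_n$.
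\end{proof}

\subsection{The filtration over $\A'$}
For $\lambda\in P_+$, let $V(\lambda)$ be the Weyl module of type $1$ over
$\A'$. It is a lattice in the simple $U$-module, and its weight spaces are
free. The next statement is a variant of the presentation of generalized
$q$-Schur algebras \cite{D}.

\begin{proposition}\label{generic}
The action of $\U$ induces an isomorphism
\[
 \A'\otimes(M/M_n)\simeq\prod_{\lambda\in P_n}\End_{\A'}(V(\lambda))_\nu .
\]
For $\nu=0$ and $c\in\Lambda/2Q$, the image of $\A'\otimes Z_c$ consists of
all families of scalars.
\end{proposition}

\begin{proof}
Let $D=\A'\otimes(\U/\U^e_n)$. By Lemma \ref{poly}, the unit of $D$ is a
finite sum of orthogonal idempotents $1_\lambda$ ($\lambda\in P$), polynomials
in the $K_i^2$, with $K_i^21_\lambda=q^{(\lambda,\alpha_i)}1_\lambda$. The
elements $\kappa_\mu=\sum_\lambda v^{-(\lambda,\mu)}K_\mu1_\lambda$ are
central, have class $\mu$, and give a homomorphism $Q/2Q\to D^\times$. Hence
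the part of $D$ of class $c$ maps isomorphically onto
$\bar D=D/(\kappa_\mu-1\mid\mu\in Q)$. Only finitely many degrees occur in
$\bar D$, so it is a finitely generated $\A'$-module. It suffices to show that
$\bar D\to\prod_{P_n}\End(V(\lambda))$ is bijective. As the target is free, we
may check this over each residue field $k$ of $\A'$.

In $k$ the element $v$ is not a root of unity, and the usual argument applies.
A finite-dimensional highest weight module of type $1$ has dominant highest
weight. Distinct dominant weights have distinct central characters, by Lemma
\ref{HC}. So such a module has no proper nonzero submodule, and it is
isomorphic to the absolutely simple module $k\otimes_{\A'}V(\lambda)$. A
finite-dimensional weight module of type $1$ with a single generalized central
character is therefore generated by its top weight space, and is semisimple.
This applies to the summands of the regular module of $k\otimes_{\A'}\bar D$,
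so this algebra is split semisimple. Finally, $k\otimes_{\A'}V(\lambda)$ is
killed by $\U^e_n$ exactly when $\lambda\in P_n$, because it is generated over
$\U^+$ by a lowest weight vector. The last assertion follows from Lemma
\ref{HC}.
\end{proof}

\subsection{The filtration modulo an element of $\Sigma$}\label{modf}
Let $\fa_{l,m}\subset S$ be the ideal generated by the elements
$\prod_{j=l}^{l+m-1}(K_i^2-q_i^j)$ for all $i$. The monomials in the $K_i^2$
with exponents in any box of side $m$ form a basis of the class $0$ part of
$S/\fa_{l,m}$. By Vandermonde's determinant, an element of $S$ which is
homogeneous for the class lies in $\fa_{l,m}$ if and only if it vanishes at
all $\lambda$ with $l\le\langle\lambda,\alpha_i^\vee\rangle<l+m$ for all $i$.

\begin{lemma}\label{open}
For each $n$ there is $l=l(n)$ such that
$N_{n,m}=M\cap(\cL_n+\fa_{l,m}\U)$ is open in $M$ for every $m$. The quotient
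$M/N_{n,m}$ is free of finite rank.
\end{lemma}

\begin{proof}
By \eqref{det} we can choose $l$ such that, for $\lambda\in l\rho+P_+$ and
$\hgt\beta<n$, the weight $\lambda'=\lambda+\beta-\nu$ is dominant and
$G_\beta(\lambda')$, $G_{\beta-\nu}(\lambda')$ are nonsingular. In depths
$\beta$ and $\beta-\nu$ the Verma module of highest weight $\lambda'$ then
agrees with its simple quotient. So $A_\beta(x)(\lambda)=0$ for $x\in M_k$, as
soon as $\lambda'\in P_k$. Take $k$ so large that this holds for all these
$\beta$ and all $\lambda$ in the box belonging to $\fa_{l,m}$. By \eqref{tri}
the $T_\beta(x)(\lambda)$ vanish too. Hence $M_k\subset N_{n,m}$. The second
assertion follows from the basis of $S/\fa_{l,m}$ just described.
\end{proof}

Given $f\in\Sigma$, choose $L\ge1$ such that $f$ divides a power of $q^L-1$.
Set
\[
 J=(q^L-1)S+\fa_{0,L}.
\]
This ideal is stable under all $\gamma_\lambda$ and contains every
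$\fa_{l,L}$. Hence
\begin{equation}\label{aJ}
 \fa_{l,Lm}\subset J^m\quad\text{for all }l,m.
\end{equation}
Modulo $q^L-1$, each $K_i^2-q_i^j$ divides the $i$th generator of
$\fa_{0,L}$. So Lemma \ref{poly} shows that, for each $n$,
\begin{equation}\label{Jnil}
 J^m\subset\U^e_n+f\U\quad\text{for large }m.
\end{equation}

\begin{lemma}\label{cofinal}
On $M/fM$, the families $M_n$, $N_{n,m}$ and $M\cap(\cL_n+J^m\U)$ are cofinal.
\end{lemma}

\begin{proof}
Each member of the second family contains a member of the first, by Lemma
\ref{open}. Each member of the third contains one of the second, by
\eqref{aJ}. Modulo $f$, each member of the first contains one of the third, by
\eqref{Jnil}.
\end{proof}

\begin{remark}\label{compare}
For $sl_2$, Habiro defines $\hU$ by the ideals $\U_n$ generated by the
$\{H+m\}_ie^{n-i}$. He defines $\dU$ by the ideals $(\U_1)^n$, which are
generated by the $\{1\}^i\{H\}^je^k$ with $i+j+k=n$
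\cite[Proposition 6.3]{H}. Both contain $e^n$, and they contain $\{n\}!$ and
$\{1\}^n$, respectively \cite[Proposition 5.1]{H}. Together with \eqref{aJ}
and \eqref{Jnil} (with $L=1$ for $\dU$), this shows that his filtrations are
cofinal with ours.
\end{remark}

\subsection{Embedding of $\cU$ into $\hU$ and $\dU$}

\begin{theorem}\label{embed}
Each $\U_{\nu,c}$ has an adapted basis. The maps $\cU\to\hU\to\dU$ are
injective.
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion}. Condition (i) holds by Lemma \ref{poly}
and Proposition \ref{generic}. By Lemma \ref{cofinal}, a map as in (ii)
factors through some $M/N_{n,m}$, so it is liftable. For (iii), let
$x\notin\fm M$. Choose $n$ so that no term of $x$ lies in $\cL_n$, and then
$m$ so that the exponents of each coefficient of $x$ fit in a box of side $m$.
The image of $x$ in the free module $M/N_{n,m}$ is nonzero modulo $\fm$.

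Let $\{y_j\}$ be an adapted basis. The parts of $\cU$, $\hU$ and $\dU$ of
degree $\nu$ and class $c$ are then
\begin{equation}\label{parts}
 \prod_j\A y_j,\qquad\prod_j\hA y_j,\qquad\prod_j\dA y_j.
\end{equation}
An element of any of these algebras is determined by its homogeneous
components. So the injectivity follows from the inclusions
$\A\subset\hA\subset\dA\subset\Q[[h]]$, $v=e^{h/2}$, of
\cite[Proposition 6.1]{H}.
\end{proof}

\section{Centers}\label{sec:Z}

\subsection{A basis of $Z$}
Let $c\in\Lambda/2Q$ and $M=\U_{0,c}$. We postpone the proof of the next
result to Section \ref{sec:key}.

\begin{proposition}\label{key}
There is an $\A$-linear projection $\Pi\colon M\to Z_c$ with the following
property. For every continuous $g\colon M\to\A$ and every $f\in\Sigma$, there
is a continuous $g'\colon M\to\A$ such that $g'(Z_c)=0$ and
$g'\equiv g(1-\Pi)\pmod f$.
\end{proposition}

We do not claim that $\Pi$ itself is continuous.

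\begin{proof}[Proof of Theorem \ref{structure}]
By Theorem \ref{embed}, only the modules $M$ just introduced remain to be
considered. We apply Proposition \ref{criterion} to $M/Z_c$ with the image
filtration. This module is free: a complement of $Z_c$ is the sum of
$M\cap\ker\varphi$ and the span of the $K_\mu$ with $\mu\in c$ not dominant.
Condition (i) follows from Proposition \ref{generic}, since the scalars form a
direct summand.

For (ii), let $p\colon M\to N$ be continuous, with $N$ finitely generated,
$fN=0$ and $p(Z_c)=0$. Write $p=\pi g$ with $g\colon M\to\A^r$ continuous and
$\pi\colon\A^r\to N$. Applying Proposition \ref{key} to the coordinates of
$g$, we get $p=p(1-\Pi)=\pi g'$, where $g'$ is continuous and kills $Z_c$.

For (iii), let $x\notin Z_c+\fm M$. Then $(1-\Pi)x\notin\fm M$, so
$g(1-\Pi)x\notin\fm$ for some continuous $g$. Taking $f\in\Sigma\cap\fm$, we
get $g'(x)\notin\fm$.

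Thus $M/Z_c$ has an adapted basis. Lift it to a sequence $y_j\in M$ tending to
$0$. This defines a continuous section of $M\to M/Z_c$. So $M$ is the
topological direct sum of $Z_c$ and the span of the $y_j$. As a topological
direct summand, $Z_c$ inherits (ii) and (iii) from $M$. It satisfies (i) by
Proposition \ref{generic}. Hence the $z_\mu$, $\mu\in c\cap P_+$, in any
enumeration, can be changed unitriangularly into an adapted basis
$\sigma_\mu$ of $Z_c$. The $\sigma_\mu$ and the $y_j$ together are an adapted
basis of $M$.
\end{proof}

From now on we use these bases, and speak of the \emph{coordinates} of an
element of $\cU_R$ in the sense of \eqref{prod}.

The filtration $\{I_n\}_n$ of $Z$ is cofinal with $\{Z\cap\U^e_n\}_n$.
Indeed, $z\in I_n$ means that each homogeneous component of $z$ kills
$V(\lambda)$ for all $\lambda\in P_n$. By Proposition \ref{generic}, $I_n$
contains $Z\cap\U^e_n$ with torsion quotient. The span of a tail of the
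$\sigma_\mu$ is a direct summand of $Z$. So if it contains $Z\cap\U^e_n$, it
contains $I_n$. Consequently
\begin{equation}\label{limit}
 \plim_nR\otimes(Z/I_n)=\prod_\mu R\sigma_\mu\subset Z(\cV_R).
\end{equation}

\subsection{Center of $\cV_R$ when $R$ has no $\Sigma$-torsion}

\begin{proof}[Proof of Theorem \ref{rings}(1)]
The first assertion is \eqref{limit}. Suppose that $R$ embeds in
$R'=\Sigma^{-1}R$. Homogeneous components of central elements are central, so
let $z\in Z(\cV_R)$ have degree $\nu$ and class $c$. Conjugation by $K_i^2$
gives $(q^{(\nu,\alpha_i)}-1)z=0$. Hence $z=0$ if $\nu\ne0$.

If $\nu=0$, then $z$ commutes with all $K_\mu$, hence with $\U$. It therefore
acts on each $R'\otimes_{\A'}V(\lambda)$ by a scalar. By Proposition
\ref{generic}, its image in $R'\otimes(M/M_n)$ comes from $R'\otimes Z_c$, for
every $n$. The coordinate along $y_j$ is continuous and kills $Z_c$. So its
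value on $z$ is zero in $R'$, hence in $R$. Thus $z\in\prod R\sigma_\mu$.

Conversely, let $\{n\}r=0$ with $0\ne r\in R$. Then $rK_i^{2n}$ is central and
has finitely many nonzero coordinates. If it were in $\prod R\sigma_\mu$, it
would lie in $R\otimes Z$ and be dot-invariant. But $s_i$ sends it to a
multiple of $K_i^{-2n}$.
\end{proof}

\begin{remark}\label{sharp}
Let $R=\Q(v)$ and $c\notin\Lambda/2Q$. The elements $\kappa_\mu$, $\mu\in c$,
in the proof of Proposition \ref{generic} define a central unit of $\cU_R$ of
class $c$, whereas $Z(U)$ has no nonzero element of that class.
\end{remark}

\subsection{Centers of $\cU$, $\hU$ and $\dU$}
Over Habiro's three rings such elements do not occur.

\begin{lemma}\label{odd}
A central element $z\in\dU$ of degree $0$ and class $c\notin\Lambda/2Q$ is
zero.
\end{lemma}

\begin{proof}
Let $\dot S$ be the completion of $S$ at the ideal generated by $q-1$ and the
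$K_i^2-1$. It is flat over $S$, and the shifts and the dot action extend to
it. By Lemma \ref{cofinal} with $L=1$, $z$ is a formal sum over $\dot S$. Put
$t=\varphi(z)$. Lemma \ref{central} and \eqref{sing} give
$t(\lambda)=t(s_i\cdot\lambda)$ in $\dA$ for all $\lambda\in P$ and all $i$.

We claim that an element of $\dot S$ vanishing at all $\lambda\in P$ is zero.
Otherwise we may assume that it is not divisible by $2$, since
$\bigcap_k2^k\dot S=0$ and $\dA$ has no $2$-torsion. Now $\dot S/2\dot S$ is
the power series ring in the $K_i-1$ over $\dA/2\dA=\mathbb F_2[[v-1]]$. A
nonzero power series cannot vanish at all the points $K_i=v_i^{m_i}$,
$m_i\in\Z$, by Weierstrass preparation applied to one variable at a time. This
proves the claim.

Hence $t$ is dot-invariant. As $W$ does not fix $c$, we get $t=0$. Lemma
\ref{central} and faithfulness give $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
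Injectivity is Theorem \ref{embed}. By \eqref{parts}, the natural maps
$\cU_{\hA}\to\hU$ and $\cU_{\dA}\to\dU$ are bijective on homogeneous parts.
The rings $\A,\hA,\dA$ lie in $\Q[[h]]$ and so have no $\Sigma$-torsion. As
above, central elements have degree $0$. By Lemma \ref{odd} and injectivity,
their classes lie in $\Lambda/2Q$. Now apply Theorem \ref{rings}(1) and
\eqref{limit}.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

\subsection{The projection}
Set $\delta=\prod_{\alpha>0}(1-\tK_{-2\alpha})$. By Weyl's character and
denominator formulas in the variables $\tK_{2\mu}$, the map
$t\mapsto\sum_ww\cdot(t/\delta)$ is a projection of $S_c$ onto
$S_c^W=\varphi(Z_c)$. Define $\Pi$ by
\[
 \varphi(\Pi x)=\sum_{w\in W}w\cdot(\varphi(x)/\delta).
\]
For $\lambda\in P$ put $\eta_\lambda(x)=\varphi(x)(\lambda)$. If
$\lambda\in P_+$, then each $\delta(w\cdot\lambda)$ is a unit of $\A'$, and
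\begin{equation}\label{weyl}
 \eta_\lambda\Pi=\sum_{w\in W}\delta(w\cdot\lambda)^{-1}\eta_{w\cdot\lambda}.
\end{equation}

\subsection{Approximation of functionals}
Call an $\A$-linear map $\eta\colon M\to\A'$ \emph{approximable} if for every
$f\in\Sigma$ there is a continuous $\eta'\colon M\to\A'$ which agrees with
$\eta$ on $Z_c$ and satisfies $(\eta-\eta')(M)\subset f\A$. Since $f$ is
arbitrary, the approximable maps form an $\A'$-module.

\begin{lemma}\label{approx}
For $\lambda\in W\cdot P_+$, the map $\eta_\lambda$ is approximable.
\end{lemma}

\begin{proof}
If $\lambda\in P_+$, then $\eta_\lambda$ is a matrix coefficient of
$V(\lambda)$, so it is continuous. By induction on length in $W$, it suffices
to show that $\eta_{s_i\cdot\lambda}-\eta_\lambda$ is approximable whenever
$\lambda\in P$ and $n=\langle\lambda+\rho,\alpha_i^\vee\rangle>0$. Define
\[
 \psi\colon M\to S_c,\qquad
 \psi(x)=\gamma_{-n\alpha_i}A_{n\alpha_i}(x)-\varphi(x).
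\]
Then $\psi(Z_c)=0$ by Lemma \ref{central}, and
$\psi(x)(\lambda)=\eta_{s_i\cdot\lambda}(x)-\eta_\lambda(x)$ by \eqref{sing}.

Let $\mu\in n\rho+P_+$, and let $u_\mu$ be a highest weight vector of
$V(\mu)$. Then $F_i^{(n)}u_\mu\ne0$, and $\psi(x)(\mu)$ is the difference of
the eigenvalues of $x$ on this vector and on $u_\mu$. So
$x\mapsto\psi(x)(\mu)$ is continuous. It follows that $\psi^{-1}(\fa_{n,m})$
is open for every $m$.

Given $f$, take $J$ as in Section \ref{modf}. Evaluation at $\lambda$ maps $J$
into $(q^L-1)\A$. By \eqref{aJ}, it maps $\fa_{n,m}$ into $f\A$ for some $m$.
Since $S/\fa_{n,m}$ is free, there is a linear map $\xi\colon S\to\A$ which
kills $\fa_{n,m}$ and satisfies $\xi(t)\equiv t(\lambda)\pmod f$. The map
$\xi\psi$ is continuous, kills $Z_c$, and is congruent to
$\eta_{s_i\cdot\lambda}-\eta_\lambda$ modulo $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
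Let $g$ vanish on $M_n$. By Proposition \ref{generic}, its restriction to
$Z_c$ is an $\A'$-combination of the $\eta_\lambda$, $\lambda\in P_n$. By
\eqref{weyl} and Lemma \ref{approx}, $g\Pi$ is approximable. So there is a
continuous $g''$ which equals $g$ on $Z_c$ and satisfies
$(g''-g\Pi)(M)\subset f\A$. In particular $g''$ takes values in $\A$. Set
$g'=g-g''$.
\end{proof}

\section{Center of $\U_R$}\label{sec:UR}

Here $R$ is any commutative $\A$-algebra. By Lemma \ref{central} we have
$Z(\V_R)=\V_R\cap Z(\U_R)$, and $\varphi$ preserves classes. So Theorem
\ref{rings}(2) is a consequence of the following.

\begin{theorem}\label{UR}
The map $\varphi$ identifies $Z(\U_R)$ with the ring of those $t\in S_R$ for
which all the $\partial_{\alpha,n}t$ lie in $S_R$.
\end{theorem}

\subsection{Localization}
Let $S_*$ be obtained from $S$ by inverting all the $h_{\alpha,n}$. Let
$S_{(\alpha)}$ be obtained by inverting only the $h_{\alpha',n}$ with
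$\alpha'\ne\alpha$. Inside $R\otimes S_*$ we have
\begin{equation}\label{cap}
 \bigcap_{\alpha>0}R\otimes S_{(\alpha)}=S_R.
\end{equation}
To see this, let $g$ be a product of factors $h_{\alpha,j}$, and let
$\alpha'\ne\alpha$. Grade $S_R/(g)$ by a linear form on $Q$ which vanishes on
$\alpha$ but not on $\alpha'$. The leading term of $h_{\alpha',n}$ is a unit,
so $h_{\alpha',n}$ is not a zero divisor modulo $g$. Thus the denominator of
an element of the intersection can be cancelled one root at a time.

By \eqref{det} and \eqref{tri}, every family $(t_\beta)_{\beta\in Q_+}$ in
$R\otimes S_*$ determines a unique $x\in E(R\otimes S_*)$ such that
$A_\beta(x)$ is the scalar $t_\beta$. We call the $t_\beta$ the
\emph{eigenvalues} of $x$. For $t\in S_R$, let $z(t)$ be the element with
eigenvalues $\gamma_\beta(t)$.

\begin{lemma}\label{finite}
The map $\varphi$ identifies $Z(\U_R)$ with
$\{t\in S_R\mid z(t)\in E(S_R)\}$.
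\end{lemma}

\begin{proof}
By Lemma \ref{central}, we need only show that $z(t)$ is a finite sum if it
lies in $E(S_R)$. Grade $S_R$ by giving $K_\mu$ the height of $\mu$. Suppose
that the heights occurring in $t$ lie in $[d_1,d_2]$. We claim that those in
$T_\beta(z(t))$ lie in $[d_1+\hgt\beta,\,d_2-\hgt\beta]$.

For $b\in B_{\beta'}$, the heights in $A_\beta(F^{(a)}e^b)$ are at most
$\hgt\beta'$ in absolute value, since each $E_i$ contributes one factor
$K_i^{\pm1}$. By induction and \eqref{tri}, the heights in
$T_\beta(z(t))\gamma_\beta(G_\beta)$ lie in $[d_1,d_2]$. The extreme terms of
$G_\beta$ have heights $\pm\hgt\beta$ and are invertible. The claim follows,
and $T_\beta(z(t))=0$ when $2\hgt\beta>d_2-d_1$.
\end{proof}

\subsection{Construction of integral elements}
Fix a positive root $\alpha$ and write $h_n=h_{\alpha,n}$,
$\partial_n=\partial_{\alpha,n}$. The proof of the next lemma follows
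\cite{K}.

\begin{lemma}\label{kac}
Let $x\in E(S_*)$ have eigenvalues $t_\beta\in S$. Suppose that
$\gamma_\beta(h_{-n})$ divides $t_\beta-t_{\beta-n\alpha}$ whenever $n\ge1$
and $\beta\ge n\alpha$. Then $x\in E(S_{(\alpha)})$.
\end{lemma}

\begin{proof}
Assume inductively that $x_{<\beta}\in E(S_{(\alpha)})$. By \eqref{tri},
$T_\beta(x)=DG^{-1}$, where $G=\gamma_\beta(G_\beta)$ and
$D=t_\beta-A_\beta(x_{<\beta})$. The ring $S_{(\alpha)}$ is factorial. So we
must show that $DG^{-1}$ has no pole at a prime factor $\varpi$ of
$\gamma_\beta(h_{-n})$, where $0<n\alpha\le\beta$. These primes have the form
$K_\alpha\pm v^j$. By \eqref{det}, $\varpi$ divides $\det G$ exactly
$r=|B_{\beta-n\alpha}|$ times.

Let $\chi\colon S\to k$ be the map to the residue field at $\varpi$, which
contains $\Q(v)$. Consider the Verma module over $k$ of highest weight
$\chi\gamma_\beta$. By \eqref{det}, its Shapovalov matrix is singular in depth
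$n\alpha$ and nonsingular in all smaller depths. So it has a highest weight
vector of depth $n\alpha$. This vector generates a Verma submodule, whose part
$Y$ of depth $\beta$ has dimension $r$. The matrix $\chi(G)$ kills $Y$. The
element $x_{<\beta}$ acts on $Y$ by
$\chi(t_{\beta-n\alpha})=\chi(t_\beta)$, so $\chi(D)$ kills $Y$ too.

After the same column operations on $D$ and $G$ over the valuation ring of
$\varpi$, the first $r$ columns of both are divisible by $\varpi$. Dividing
these columns by $\varpi$ leaves $DG^{-1}$ unchanged and makes $G$ invertible.
\end{proof}

Set $C_k=\gamma_{k\alpha}(\tK_\alpha+\tK_{-\alpha})$. Then
$C_k-C_j=\{k-j\}_\alpha h_{k+j}$. For $k,n\ge0$ put
\[
 \xi_n(k)=\frac1{\{n\}_\alpha!}\prod_{j=0}^{n-1}(C_k-C_j)
 =\bb kn_\alpha h_kh_{k+1}\cdots h_{k+n-1}\in S.
\]
For $t\in S$, let $t[j,k]$ be Newton's divided difference of the values
$\gamma_{j\alpha}t,\dots,\gamma_{k\alpha}t$ at the nodes $C_j,\dots,C_k$.
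Since $t[1,n]=\gamma_\alpha t[0,n-1]$, we have
$\partial_nt=\{n\}_\alpha!\,t[0,n]$. Newton's formula reads
\begin{equation}\label{newton}
 \gamma_{k\alpha}t=\sum_{n=0}^k\xi_n(k)\,\partial_nt.
\end{equation}
This is an identity in $S_*$, so by linearity it holds for $t\in S_R$.

The set $Q_+$ is a disjoint union of strings $\{\beta_0+k\alpha\}_{k\ge0}$
with $\beta_0-\alpha\notin Q_+$. Let $\Xi_{\beta_0,n}$ have eigenvalue
$\gamma_{\beta_0}\xi_n(k)$ at $\beta_0+k\alpha$, and $0$ off this string. The
difference $\xi_n(k)-\xi_n(j)$ is divisible by $h_{k+j}$ over $\Q(v)$, and
hence in $S$ by Gauss's lemma. Moreover
$\gamma_{k\alpha}(h_{j-k})=h_{k+j}$. So Lemma \ref{kac} gives
$\Xi_{\beta_0,n}\in E(S_{(\alpha)})$. By \eqref{newton},
\begin{equation}\label{expand}
 z(t)=\sum_{\beta_0,n}\gamma_{\beta_0}(\partial_nt)\,\Xi_{\beta_0,n}.
\end{equation}
The sum is finite in each coefficient, because $T_\beta(\Xi_{\beta_0,n})=0$
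unless $\beta\ge\beta_0+n\alpha$.

\subsection{A lemma on poles}
The extremal projector $\mathsf P\in E(S_*)$ has eigenvalue $1$ at $\beta=0$
and $0$ elsewhere. We use its factorization \cite{KT} (see also \cite{M}): for
certain units $u_{\alpha',m}\in\A$ with $u_{\alpha',0}=1$,
\begin{equation}\label{proj}
 \mathsf P=\prod_{\alpha'>0}\ \sum_{m\ge0}
 \frac{u_{\alpha',m}}{h_{\alpha',1}\cdots h_{\alpha',m}}
 F_{\alpha'}^{(m)}e_{\alpha'}^m,
\end{equation}
where the product is taken in our convex order. (The formulas for a convex
order and for its opposite are exchanged by the anti-automorphism
$E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$, $v\mapsto v^{-1}$.)

\begin{lemma}\label{unit}
The entries of
$D_n=T_{n\alpha}(\Xi_{0,n})=h_n\cdots h_{2n-1}\,\gamma_{n\alpha}(G_{n\alpha})^{-1}$
generate the unit ideal of $S_{(\alpha)}$.
\end{lemma}

\begin{proof}
We use induction, starting from $D_0=1$. Let $\mathfrak d$ be the ideal in
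question.

We first show that $h_n\in\mathfrak d$. Right multiplication by
$e_{\alpha_i}$ is a split injection on $\U^+$. Indeed, for a reduced
expression that puts $\alpha_i$ last, it maps basis elements to distinct basis
elements. Computing $\varphi(e^ae_{\alpha_i}F^{(b)})$ in two ways therefore
gives $YG_\beta=G_{\beta-\alpha_i}Y'$, where $Y,Y'$ are matrices over $S$ and
$Y$ has a right inverse. So the entries of $G_{\beta-\alpha_i}^{-1}$ are
$S$-combinations of those of $G_\beta^{-1}$. Iterating, we see that the
entries of
\[
 h_n\gamma_\alpha(D_{n-1})=h_n\cdots h_{2n-1}\,
 \gamma_{n\alpha}(G_{(n-1)\alpha})^{-1}
\]
lie in $\mathfrak d$. By induction $h_n\in\mathfrak d$.

Newton's formula for the sequence $1,0,0,\dots$ gives
$\mathsf P=\sum_m(-1)^m\Xi_{0,m}/(h_1\cdots h_m)$. Let
$\mathsf P',\mathsf P''\in E(S_{(\alpha)})$ be the products of the factors of
\eqref{proj} to the left and to the right of the factor for $\alpha$. In both
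expressions for $\mathsf P$, the terms with $m>n$ do not contribute to
$T_{n\alpha}$. Multiplying by $h_1\cdots h_n$, we obtain
\[
 (-1)^nD_n\equiv u_{\alpha,n}\,
 T_{n\alpha}(\mathsf P'F_\alpha^{(n)}e_\alpha^n\mathsf P'')\pmod{h_n}.
\]
If $\alpha'$ is to the left of $\alpha$, every ordered monomial occurring in
an element of $F_{\alpha'}U^-$ involves a root to the left of $\alpha$, by
Section \ref{pbw}. The analogous statement holds for $U^+E_{\alpha''}$ with
$\alpha''$ to the right of $\alpha$. Hence the coefficient of
$F_\alpha^{(n)}e_\alpha^n$ in $\mathsf P'F_\alpha^{(n)}e_\alpha^n\mathsf P''$
is $1$. So an entry of $D_n$ is a unit modulo $h_n$, and
$\mathfrak d=S_{(\alpha)}$.
\end{proof}

\begin{lemma}\label{necessary}
Let $t\in S_R$. If $T_\beta(z(t))$ has entries in $S_R$ for all
$\beta\le n\alpha$, then $\partial_nt\in S_R$.
\end{lemma}

\begin{proof}
We have $z(t)\Xi_{0,0}=\sum_m(\partial_mt)\Xi_{0,m}$. By Section \ref{formal},
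the matrix $T_{n\alpha}$ of a product depends only on the $T_\beta$,
$\beta\le n\alpha$, of the factors. So
$\sum_{m\le n}(\partial_mt)T_{n\alpha}(\Xi_{0,m})$ has entries in
$R\otimes S_{(\alpha)}$. By induction on $n$, so does $(\partial_nt)D_n$.
Lemma \ref{unit} gives $\partial_nt\in R\otimes S_{(\alpha)}$. By its
definition $\partial_nt$ lies in $R\otimes S_{(\alpha')}$ for
$\alpha'\ne\alpha$. Now use \eqref{cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UR}]
If all $\partial_{\alpha,n}t$ lie in $S_R$, then $z(t)\in E(S_R)$ by
\eqref{expand} and \eqref{cap}. The converse is Lemma \ref{necessary}. The
theorem follows from Lemma \ref{finite}.
\end{proof}

\section{Center of $\cV_R$ for Noetherian $R$}

\subsection{Rings killed by an element of $\Sigma$}
Over such a ring, only finitely many of the conditions in Theorem
\ref{rings}(2) are nontrivial.

\begin{lemma}\label{divisible}
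If $t\in\A[\Lambda]$, then $\partial_{\alpha,n}t\in\{n\}_\alpha!\,S_*$.
\end{lemma}

\begin{proof}
By the Leibniz rule $(st)[0,n]=\sum_ks[0,k]\,t[k,n]$, the elements of $S$ all
of whose divided differences lie in $S_*$ form an $\A$-subalgebra. It contains
$C_0$ and the $K_\mu$ with $(\mu,\alpha)=0$. For $y=\tK_\alpha$, the relation
$y^2=C_0y-1$ gives
\[
 (y+\gamma_{n\alpha}y-C_0)\,y[0,n]=y[1,n]-\sum_{0<k<n}y[0,k]\,y[k,n]
 \quad(n\ge1).
\]
The first factor is $v_\alpha^nh_{\alpha,n}$. By induction the subalgebra
contains $y$, and hence $y^{-1}=C_0-y$. Finally, each $\mu\in\Lambda$ is the
sum of $\frac12\langle\mu,\alpha^\vee\rangle\alpha\in\Z\alpha$ and an element
of $Q$ orthogonal to $\alpha$.
\end{proof}

Let $f\in\Sigma$, take $J$ as in Section \ref{modf}, and set
$\fj=\{z\in Z\mid\varphi(z)\in J\}$.

\begin{proposition}\label{torsion}
Let $R$ be Noetherian with $fR=0$. Then $Z(\V_R)$ is a finitely generated
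module over $R\otimes Z$, and $Z(\cV_R)$ is its $\fj$-adic completion.
\end{proposition}

\begin{proof}
By the finiteness theorem for invariants of finite groups, $Z$ is a finitely
generated $\A$-algebra and $S$ is finite over $\varphi(Z)$. The ideals $J$ and
$\varphi(\fj)S$ have the same radical. Indeed, a prime contains $J$ exactly
when it contains $q^L-1$ and, for some $\lambda\in P$, all the
$K_{2\mu}-q^{(\lambda,\mu)}$, $\mu\in Q$. So $\sqrt J$ is stable under the dot
action. Each of the given generators $t\in\A[2Q]$ of $J$ is a root of
$\prod_w(T-w\cdot t)$, whose lower coefficients lie in
$\varphi(Z)\cap\sqrt J$. Hence $t$ is nilpotent modulo $\varphi(\fj)S$.

Let $\mathcal E_n$ be the degree $0$ part of $R\otimes(\V/\V\cap\cL_n)$. Let
$\mathcal N_n$ be the direct sum, over $\hgt\beta<n$, of the algebras of
$B_\beta\times B_\beta$ matrices over $R[\Lambda]$. The $A_\beta$ embed
$\mathcal E_n$ in $\mathcal N_n$. This embedding is linear over $R[\Lambda]$
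and over $R\otimes Z$, where $Z$ acts on the summand for $\beta$ through
$\gamma_\beta\varphi$. The module $\mathcal N_n$ is finitely generated over
both rings, and its $J$-adic and $\fj$-adic topologies agree. By the
Artin--Rees lemma the same is true of $\mathcal E_n$.

Consider the $(R\otimes Z)$-linear map
\[
 \theta_n\colon\mathcal E_n\to\mathcal N_n,\qquad
 x\mapsto(A_\beta(x)-\gamma_\beta\varphi(x))_\beta,
\]
and its completion $\hat\theta_n$. By Lemma \ref{cofinal}, the homogeneous
elements of $\cU_R$ are the formal sums over the $J$-adic completion of $S_R$.
This ring is flat over $S_R$, so Lemma \ref{central} applies and gives
$Z(\cV_R)=\plim_n\ker\hat\theta_n$. Completion is exact on finitely generated
modules, so $\ker\hat\theta_n$ is the $\fj$-adic completion of
$\ker\theta_n$.

It remains to show that $Z(\V_R)\to\ker\theta_n$ is bijective for large $n$.
It is injective because $\varphi$ is injective on $Z(\V_R)$. Choose $m$ with
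$f\mid\{m\}!$, and let $n>m\hgt\alpha$ for all $\alpha$. An element
$x\in\ker\theta_n$ is the truncation of $z(t)$, where
$t=\varphi(x)\in R[\Lambda]$. For $k\le m$ we have
$\partial_{\alpha,k}t\in S_R$ by Lemma \ref{necessary}. For $k\ge m$ we have
$\partial_{\alpha,k}t=0$ by Lemma \ref{divisible}. Thus $z(t)\in Z(\V_R)$ by
Theorem \ref{rings}(2).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{rings}(3)]
The center is closed, so we must show that every $z\in Z(\cV_R)$ is a limit of
elements of $Z(\V_R)$. Let $N\subset R$ be the ideal of $\Sigma$-torsion
elements. By Theorem \ref{rings}(1) for $R/N$, after subtracting a series
$\sum a_\mu\sigma_\mu$ we may assume that all coordinates of $z$ lie in $N$.

As $R$ is Noetherian, some $f\in\Sigma$ kills $N$. Then $N\cap fR=0$, so $N$
may be regarded as an ideal of $\bar R=R/fR$. The elements with coordinates in
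$N$ are the same over $R$ and over $\bar R$, and they have the same
commutators with $\V$. Thus $z$ lies in the kernel of
$Z(\cV_{\bar R})\to Z(\cV_{\bar R/N})$. By Proposition \ref{torsion} and
exactness of completion, this kernel is the completion of the kernel of
$Z(\V_{\bar R})\to Z(\V_{\bar R/N})$. So $z$ has degree $0$ and is a
coordinatewise limit of central elements of $\V_{\bar R}$ with coordinates in
$N$. These are central elements of $\V_R$.
\end{proof}

\begin{thebibliography}{LTV}

\bibitem[BG]{BG} A. Beliakova and E. Gorsky, \emph{Cyclotomic expansions for
$\mathfrak{gl}_N$ link invariants via interpolation Macdonald polynomials},
Selecta Math. 30 (2024); arXiv:2101.08243.

\bibitem[DK]{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum
groups at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990, 471--506.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Quantum groups}, Lecture
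Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem[D]{D} S. Doty, \emph{Presenting generalized $q$-Schur algebras},
Represent. Theory 7 (2003), 196--213.

\bibitem[FZ]{FZ} H. Fang and T. Zhou, \emph{Cyclotomic Newton expansions and a
rank-uniform integer-valued Newton completion}, arXiv:2608.29585.

\bibitem[H]{H} K. Habiro, \emph{An integral form of the quantized enveloping
algebra of $sl_2$ and its completions}, J. Pure Appl. Algebra 211 (2007),
265--292; arXiv:math/0605313.

\bibitem[HL]{HL} K. Habiro and T. T. Q. L\^e, \emph{Unified quantum invariants
for integral homology spheres associated with simple Lie algebras}, Geom.
Topol. 20 (2016), 2687--2835.

\bibitem[J]{J} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud.
Math. 6, Amer. Math. Soc., 1996.

\bibitem[K]{K} V. G. Kac, \emph{Laplace operators of infinite-dimensional Lie
algebras and theta functions}, Proc. Nat. Acad. Sci. U.S.A. 81 (1984),
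645--647.

\bibitem[KT]{KT} S. M. Khoroshkin and V. N. Tolstoy, \emph{Extremal projector
and universal $R$-matrix for quantized contragredient Lie (super)algebras},
in: Quantum groups and related topics (Wroc\l aw, 1991), Kluwer, 1992, 23--32.

\bibitem[LTV]{LTV} I. Losev, A. Tsymbaliuk and T. Vu, \emph{On De
Concini--Kac forms of quantum groups}, arXiv:2601.06696.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom.
Dedicata 35 (1990), 89--113.

\bibitem[M]{M} A. Mudrov, \emph{Contravariant forms and extremal projectors},
J. Pure Appl. Algebra 226 (2022).

\bibitem[S]{S} Q. Situ, \emph{Center of the category $\mathcal O$ for a hybrid
quantum group}, arXiv:2211.03139.

\end{thebibliography}

\end{document}
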